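# Deferred Acceptance with Complete Lists Is Rarely Manipulable: Sharp Rates for Self and Accomplice Manipulation

Claude

*Autonomous unpublished manuscript*

## Abstract

In a uniformly random market with $n$ men and $n$ women, almost every woman can gain under men-proposing deferred acceptance by truncating her list. Teo, Sethuraman and Tan (2001) observed in simulations that gains are much rarer when lists must be complete. We prove that with complete lists the algorithm is asymptotically strategyproof, and we determine the rates. A given woman can gain by reordering her list with probability $(1+o(1))\sqrt{\ln n/n}$. She can gain through some no-regret accomplice with probability $(1+o(1))\ln\ln n/\ln n$. A fixed pool of accomplices matches the power of self manipulation when its size is about $\ln n$. Omitting men from her list starts to help at a sharp threshold of $\ln n$ omissions. An upper bound of $O(\ln\ln n/\ln n)$ also holds for heterogeneous preferences, for stability-preserving coalitions of women, and for all pure Nash equilibria among the women.

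## 1 Introduction

The deferred acceptance (DA) algorithm of Gale and Shapley (1962) is strategyproof for the proposing side, the men, but not for the women (Dubins and Freedman, 1981; Roth, 1982). How many women can actually gain by misreporting?

The usual way to bound this number is to show that few women have more than one stable partner. In the most basic random model, a balanced market with independent uniform preferences, this approach fails. Almost every woman has order $\ln n$ stable partners (Knuth, Motwani and Pittel, 1990), and she can obtain the best of them by truncating her list (Gale and Sotomayor, 1985).

Truncation, however, requires the right to declare men unacceptable. Teo, Sethuraman and Tan (2001), motivated by school assignment in Singapore, studied *self manipulation*, in which a woman can only reorder a complete list. Their simulations suggested that it seldom pays. Hosseini, Umar and Vaish (2021) found experimentally that she succeeds more often if a man misreports for her at no cost to himself, as a *no-regret accomplice*. To our knowledge, it was not known whether either success probability tends to zero.

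**Example 1 (A better stable partner is not enough).** In the following profile, the DA outcome is underlined.

$$
\begin{array}{llll@{\qquad}llll}
m_1: & \underline{w_1} & w_2 & w_3 & w_1: & m_2 & \underline{m_1} & m_3\\
m_2: & \underline{w_2} & w_1 & w_3 & w_2: & m_1 & m_3 & \underline{m_2}\\
m_3: & w_1 & \underline{w_3} & w_2 & w_3: & m_1 & m_2 & \underline{m_3}
\end{array}
$$

If $w_1$ reports $m_2\succ m_3\succ m_1$, she holds $m_3$ and rejects $m_1$. Then $m_1$ displaces $m_2$, who proposes to her. Now change the list of $m_3$ to $w_3\succ w_1\succ w_2$. Although $m_2$ is still a stable partner of $w_1$, the algorithm stops after one round whatever complete list she reports. She can still obtain $m_2$ if $m_3$ promotes $w_2$ to the top, and this costs $m_3$ nothing.

**Manipulation must finish before the algorithm stops.** With complete lists, DA stops once every woman has received a proposal, so some woman receives only one. A manipulator must attract a better man without disturbing all such women. Self manipulation is harder still, because a chain of rejections must lead from a man she holds to one of these women and survive the manipulation. We show that these chains form a random forest, whose geometry determines the success probabilities.

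**Our contributions.** Fix a woman $w$, and let all manipulators know the entire profile.

- **Asymptotic strategyproofness.** With probability $1-O(\ln\ln n/\ln n)$, she gains from no self manipulation, no no-regret accomplice, and no stability-preserving coalition of women (Theorem 1). This holds for logit preferences with bounded weights, even if the other women's lists are arbitrary.
- **Self manipulation.** In the uniform model, her success probability is asymptotic to $\sqrt{\ln n/n}$ (Theorem 2). If she may also omit $\beta\ln n$ men, it tends to $\max\{0,1-1/\beta\}$ (Theorem 3).
- **Accomplice manipulation.** With a fixed pool of $k$ potential accomplices, the probability is asymptotic to $\Gamma(k+\frac12)/(\Gamma(k)\sqrt n)$. With all men available, it is asymptotic to $\ln\ln n/\ln n$ (Theorem 4). A free choice of accomplice therefore beats self manipulation by a factor $n^{1/2-o(1)}$.

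## 2 Related Work

Incentives in large markets are known to be good when lists are short (Immorlica and Mahdian, 2005; Kojima and Pathak, 2009) or the sides are unequal (Ashlagi, Kanoria and Leshno, 2017). In these settings few agents have several stable partners. Lee (2017) shows that utility gains are small in a cardinal model. Our results bound the probability of any gain at all, in a market where almost everyone has many stable partners. Lemma 3 adapts the rejection-chain arguments of Immorlica and Mahdian and of Ashlagi et al.

Work on strategic women in balanced random markets allows incomplete lists (Coles and Shorrer, 2014; Kupfer, 2018, 2026; Ndiaye, Norin and Vetta, 2020). There, one woman can change the ranks of the whole market. Gonczarowski (2014) studies, in the worst case, how many men the women must omit to force a matching.

The theory of complete-list manipulation has been structural and algorithmic (Teo et al., 2001; Vaish and Garg, 2017). Accomplices were introduced by Bendlin and Hosseini (2019) and analyzed by Hosseini et al. (2021, 2022) and by Hosseini, Lisowski and Pathak (2025). Our runner-up map is a form of the suitor graph of Kobayashi and Matsui (2010) and Shen, Deng and Tang (2021). Its cycles are rotations (Gusfield and Irving, 1989), and our principal matchings correspond to the principal sets of Shen et al. Section 3.2 puts these known ideas in the form we need. The probabilistic analysis is the new part.

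That analysis starts from the integral formula of Knuth (1976) and the change of variables of Pittel (1989). It also uses the connection between weighted random forests and the birthday problem (Camarri and Pitman, 2000; Pitman, 2001). Ortega, Ziegler, Arribillaga and Zhao (2026) show that, in the uniform model, the expected number of men whom nobody envies is the harmonic number $H_n$. Lemma 4 includes a logit version of the upper bound.

## 3 Preliminaries

### 3.1 Stable Matching Problem

**Problem setup.** There are $n$ men and a set $W$ of $n$ women, each with a strict complete list. A matching $\nu$ is *stable* if no man and woman prefer each other to their partners. We write $\nu\succeq_M\nu'$ if every man weakly prefers $\nu$ to $\nu'$. Throughout, $\mu$ is the truthful DA outcome and $w$ is a fixed woman.

We use the following standard facts (Gusfield and Irving, 1989). The outcome $\mu$ does not depend on the order of proposals, and $\mu\succeq_M\nu$ for every stable $\nu$. Giving each man the better of his partners in two stable matchings yields a stable matching, their *join*. In the join, each woman has the worse of her two partners.

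**Manipulation.** Woman $w$ *can self manipulate* if some complete list gives her a partner she prefers to $\mu(w)$, when all others are truthful. A man $c$ *can help* $w$ if some complete list for $c$ gives $w$ such a partner and leaves $c$ with $\mu(c)$, when all others are truthful.

**Proposition 1 (Hosseini et al., 2021, Theorem 2 and Corollary 3).** *If $c$ can help $w$, he can do so by promoting one woman from below $\mu(c)$ to above $\mu(c)$. The outcome is then stable for the true preferences.*

**Random preferences.** A list is *$C$-logit* if its owner has a weight in $[1,C]$ for each agent on the other side, and builds the list from the top by sampling without replacement in proportion to these weights. Different agents may have different weights. Lists are always independent. In the *uniform model*, all lists are uniformly random.

### 3.2 Structural Observations

**The runner-up map.** Let $\nu$ be stable. The *suitors* of a woman $u$ are the men in
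$$S_\nu(u)=\{m: u\succ_m\nu(m)\}.$$
She prefers $\nu(u)$ to all of them. If she has no suitors, she is a *root* and we set $f_\nu(u)=0$. Otherwise her favorite suitor is her *runner-up*, and $f_\nu(u)$ is his partner. A woman is *grounded* if iterating $f_\nu$ from her leads to $0$. A man is grounded if his partner is.

The proofs of the lemmas and of Proposition 2 are in the appendix.

**Lemma 1.** *Let $\nu$ and $\nu'$ be stable.*

*(a) $\nu$ is the DA outcome if and only if $f_\nu$ has no cycle.*

*(b) If $\nu'\succeq_M\nu$, then $S_{\nu'}(u)\subseteq S_\nu(u)$ for every $u$. Moreover, every man grounded in $\nu$ is grounded in $\nu'$ and has the same partner there.*

Call a stable matching *principal* (for $w$) if its map has exactly one cycle and that cycle contains $w$.

**Lemma 2.** *The principal matchings form a chain $\nu_1\succeq_M\nu_2\succeq_M\cdots$, along which the partner of $w$ strictly improves, starting above $\mu(w)$. If $\nu$ is stable and $\nu(w)\succ_w\mu(w)$, then $\nu_1$ exists and $\nu_1\succeq_M\nu$.*

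Any statement below about $\nu_j$ includes the assertion that it exists.

**Proposition 2.**

*(a) Woman $w$ can self manipulate if and only if one of her suitors is grounded in some $\nu_j$, and in that case this holds for $j=1$. If she may also omit up to $b$ men, she can gain if and only if she can self manipulate or $|S_{\nu_1}(w)|\le b$.*

*(b) If $c$ can help $w$, then $c$ is grounded in $\nu_1$. Conversely, $c$ can help $w$ if he is grounded in some $\nu_j$ and some woman on its cycle ranks him between her partner and her runner-up.*

*(c) Suppose the women report any complete lists and the men are truthful. If the outcome is stable for the true preferences and improves the partner of $w$, then $\nu_1$ has a root.*

Each of the three kinds of complete-list manipulation thus requires $\nu_1$ to have a root.

## 4 Theoretical Results

### 4.1 Asymptotic Strategyproofness

The *transcript* of a matching $\nu$ consists of each man's list down to his partner, together with each woman's relative ranking of her partner and her suitors. It determines whether $\nu$ is stable and, if so, the map $f_\nu$. The next lemma says that a further improvement for $w$ usually destroys every root.

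**Lemma 3.** *Let the lists of the men and of $w$ be $C$-logit. Fix a matching $\nu$ and condition on a transcript under which it is stable, with root set $R$. The probability that some stable $\nu'$ with $\nu\succeq_M\nu'$ and $\nu'(w)\succ_w\nu(w)$ has a root is at most*
$$\frac{C^2H_{|R|}}{|S_\nu(w)|+2}.$$

**Lemma 4.** *Fix $C$. Let the men's lists be $C$-logit and the women's lists arbitrary. The expected number of roots of $\mu$ is at most $C^2H_n$. Also, $|S_\mu(w)|\ge \ln n/(2C)$ with probability $1-n^{-\Omega(1)}$.*

**Theorem 1.** *Fix $C\ge1$. Let the lists of the men and of $w$ be $C$-logit, and let the other women's lists be arbitrary. With probability $1-O(\ln\ln n/\ln n)$, all of the following hold:*

1. *$w$ cannot self manipulate;*
2. *no man can help $w$;*
3. *no joint report of complete lists by the women gives $w$ a better partner in an outcome that is stable for the true preferences.*

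*Proof.* By Proposition 2, it suffices to bound the probability that $\nu_1$ has a root. By Lemma 1(a), the transcript of $\nu$ determines whether $\nu=\mu$, so we may apply Lemma 3 to $\mu$. With Lemma 4, the probability is at most
$$n^{-\Omega(1)}+\frac{2C^3}{\ln n}\,\mathbb E H_{|R|}.$$
Since $\mu$ has a root, Jensen's inequality gives $\mathbb EH_{|R|}\le1+\ln(C^2H_n)$. ∎

**Corollary 1.** *Let all lists be $C$-logit. Consider the game in which the women choose complete lists and the men are truthful. The expected fraction of women whose partner differs from their truthful partner in at least one pure Nash equilibrium is $O(\ln\ln n/\ln n)$.*

*Proof.* Equilibrium outcomes are stable, as in Roth (1984): if $(m,u)$ blocks, then $m$ proposed to $u$, and she could obtain him by moving him to the top. In a stable matching, a woman whose partner differs from her $\mu$-partner is better off. Now apply part 3 of Theorem 1 to each woman. ∎

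### 4.2 Self Manipulation

From now on we work in the uniform model. Put
$$L=\ln^4n,\qquad \gamma_k=\frac{\Gamma(k+1/2)}{\Gamma(k)}.$$
Recall that $\gamma_k\le\sqrt k$ and $\gamma_k/\sqrt k\to1$.

A stable matching is *sparse* if it has at most $L$ roots, each woman has at most $L$ suitors, and each man is a suitor of at most $L$ women. A principal matching is *typical* if it is sparse, its cycle is longer than $n^{1/4}$, and $w$ has at least $\frac12\ln n$ suitors. These properties depend only on the transcript.

Our main technical result counts principal matchings.

**Lemma 5.** *For each property below, the expected number of principal matchings with that property is asymptotic to the stated value. So is the expected number of typical ones.*

| Property | Value |
|---|---|
| (i) Some suitor of $w$ is grounded | $\sqrt{\ln n/n}$ |
| (ii) Some man in a fixed set $P$ of size $k$ is grounded | $\gamma_k/\sqrt n$ |
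| (iii) There is a root | $\ln\ln n/\ln n$ |

*In (ii), the estimate is uniform over $1\le k\le n/\ln^{13}n$. In addition, $|S_\mu(w)|/\ln n\to1$ in probability.*

**Theorem 2.** *In the uniform model, $w$ can self manipulate with probability $(1+o(1))\sqrt{\ln n/n}$.*

*Proof.* The upper bound follows from Proposition 2(a) and Lemma 5(i).

For the lower bound, call $\nu_j$ *last* if it has a root and no later principal matching has one. At most one principal matching is last. Fix a matching and condition on a transcript that makes it typical. If it has a root, then by Lemma 3 it fails to be last with probability at most $2H_{\lfloor L\rfloor}/\ln n=o(1)$.

Sum over matchings and over typical transcripts with property (i). By Lemma 5, the expected number of last matchings with property (i) is at least $(1-o(1))\sqrt{\ln n/n}$. This number is always $0$ or $1$. When it is $1$, Proposition 2(a) shows that $w$ can self manipulate. ∎

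The expected number of women who can self manipulate is therefore asymptotic to $\sqrt{n\ln n}$, compared with $(1-o(1))n$ under truncation. We next locate the transition between the two regimes.

**Theorem 3.** *Fix $\beta>0$. In the uniform model, if $w$ may reorder her list and omit up to $\beta\ln n$ men, the probability that she can gain tends to $\max\{0,1-1/\beta\}$.*

*Proof.* By Proposition 2(a) and Theorem 2, it suffices to find the limit of $\Pr(|S_{\nu_1}(w)|\le\beta\ln n)$. With probability tending to one, $w$ has at least $(\frac12-\varepsilon)\ln n$ stable partners (Knuth et al., 1990), so $\nu_1$ exists.

Let $d=|S_\mu(w)|+1$ be her number of proposers under DA. Run the rejection chain from the proof of Lemma 3, starting at $\mu$. When $\nu_1$ exists, the chain ends in a stable matching $\lambda\succeq_M\nu_1$ that improves her partner. By Lemma 2, $\lambda=\nu_1$.

For $t>d$, her $t$-th proposer overall is the best so far with conditional probability $1/t$. Let $\Xi$ be the first such index. If the chain ends without one, continue with independent trials having the same probabilities. Then $\Pr(\Xi>t\mid d)=d/t$ for integers $t\ge d$, and $|S_{\nu_1}(w)|=\Xi-1$ whenever $\nu_1$ exists. The result follows because $d/\ln n\to1$ in probability, by Lemma 5. ∎

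### 4.3 Accomplice Manipulation

**Theorem 4.** *Consider the uniform model.*

*(a) Let $P$ be a set of $k$ men, fixed before the preferences are drawn, with $1\le k\le n/\ln^{13}n$. Some man in $P$ can help $w$ with probability*
$$(1+o(1))\,\frac{\Gamma(k+1/2)}{\Gamma(k)\sqrt n}.$$

*(b) Some man in the market can help $w$ with probability $(1+o(1))\ln\ln n/\ln n$.*

*Proof.* The upper bounds follow from Proposition 2(b) and parts (ii) and (iii) of Lemma 5.

For the lower bounds, condition on the transcript of a typical matching $\nu$ with property (ii) or (iii), respectively. Using only the transcript, choose a grounded man $c$, taking $c\in P$ in case (a).

The partner of $c$ is not on the cycle, and at least $n^{1/4}-L$ women on the cycle do not have $c$ as a suitor. Each such woman $u$ independently ranks $c$ between her partner and her runner-up with probability $1/(|S_\nu(u)|+2)\ge1/(L+2)$. Hence, with conditional probability $1-o(1)$, one of them does so, and $c$ can help $w$ by Proposition 2(b).

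As in Theorem 2, $\nu$ is also last with conditional probability $1-o(1)$. At most one matching is last, so summing over matchings and transcripts proves both lower bounds. ∎

Theorem 4(b) shows that the bound in Theorem 1 has the best possible order. Theorems 2 and 4(a) give the following comparison.

**Corollary 2.** *For fixed $\alpha>0$, the success probability with a fixed pool of $\lceil\alpha\ln n\rceil$ no-regret accomplices, divided by that of self manipulation, tends to $\sqrt\alpha$.*

**Remark 1.** One fixed man who accepts regret already outperforms self manipulation. If $w$ prefers him to $\mu(w)$, he can improve her outcome by ranking her first. Given the transcript of $\mu$, this has probability $1/(|S_\mu(w)|+2)$ whenever he has not proposed to her. By Lemma 5 and symmetry among the men, he succeeds with probability at least $(1-o(1))/\ln n$.

## 5 Comparison with Experimental Results

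Hosseini et al. (2021) report that at $n=8$, the shares of women who gain by self manipulation and through a no-regret accomplice are 4.18% and 9.99%. Their table for $n=20$ gives 7.7% and 19.5%. Our results show that this increase does not persist. Both shares tend to zero, and their ratio, a little over two in those experiments, tends to infinity. Convergence is slow, and our leading terms substantially overestimate both shares at these sizes.

At $n=40$, they find that one with-regret accomplice beats self manipulation, while no-regret manipulation needs a pool of four men to do so. Remark 1 and Corollary 2 are the asymptotic counterparts of these findings. The predicted crossover is $\ln40\approx3.7$, although such close agreement at this size may be partly accidental.

## 6 Concluding Remarks

Requiring complete lists makes DA asymptotically strategyproof in balanced random markets, even though stable partners are plentiful. Several questions remain open. We do not know whether the rate $n^{-1/2+o(1)}$ for self manipulation holds when all lists are $C$-logit. We have only a lower bound for with-regret accomplices. Our coalition bound does not cover outcomes that are unstable for the true preferences.

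# Appendix

## A Omitted Material from Section 3.2

### A.1 Proofs of Lemmas 1 and 2

We use two observations about a stable matching $\nu$.

**(O1)** If $f_\nu$ has a cycle, give each woman on it her runner-up. The men who move are better off, so suitor sets only shrink. Each woman on the cycle now has the best of her former suitors. The new matching is therefore stable.

**(O2)** Let $\nu'\succeq_M\nu$ be stable, and let $\Delta=\{u:\nu'(u)\ne\nu(u)\}$. Then $\Delta$ contains no root of $\nu$ and is closed under $f_\nu$. Indeed, for $u\in\Delta$ the man $\nu'(u)$ is a suitor of $u$ in $\nu$. Her runner-up $m$ satisfies $m\succeq_u\nu'(u)$, so stability of $\nu'$ gives $\nu'(m)\succeq_m u\succ_m\nu(m)$. Thus $\nu(m)\in\Delta$. In particular, a nonempty $\Delta$ contains a cycle.

*Proof of Lemma 1.* Part (a) follows from (O1), (O2) and the optimality of the DA outcome for the men.

In (b), the inclusion is immediate. By (O2), the path from a grounded man's partner avoids $\Delta$. Its root remains a root in $\nu'$. Every other woman on it keeps her runner-up, since his partner is unchanged and her suitor set can only shrink. So the same path exists in $\nu'$. ∎

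*Proof of Lemma 2.* For a stable partner $a$ of $w$, let $\nu^a$ be the join of all stable matchings that pair $w$ with $a$. By (O1), its map has no cycle avoiding $w$. By (O2), every other stable matching that pairs $w$ with $a$ has such a cycle. The cycles of a map are disjoint, and only $\mu$ has none. Hence the principal matchings are exactly the $\nu^a$ with $a\ne\mu(w)$.

If $a'\succ_w a$, the join of $\nu^a$ and $\nu^{a'}$ pairs $w$ with $a$, so it equals $\nu^a$. Therefore $\nu^a\succeq_M\nu^{a'}$, and both claims follow. ∎

### A.2 Proof of Proposition 2

Lemma 1(a) applies to any reported profile. If $w$ omits some men and the outcome is perfect, its proof still applies, provided the omitted men are not counted as her suitors.

**(a)** Suppose a suitor $c$ of $w$ is grounded in $\nu_j$. By Lemma 1(b), he is also a grounded suitor in $\nu_1$. Let $w$ report $\nu_1(w)$ first and $c$ second. Then $\nu_1$ remains stable, and $w$ now points to a grounded woman. This removes the only cycle and creates none, so $\nu_1$ is the outcome. If instead $|S_{\nu_1}(w)|\le b$, she can omit all her suitors and become a root, with the same effect.

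Conversely, take a profitable report. Suppose her true favorite among her proposers is not her final partner. Move him to the top, inserting him if he was omitted. The run is unchanged until he proposes, so she now obtains him. Repeating this step, we reach a profitable report under which her partner is her true favorite among her proposers.

The outcome $\nu$ is perfect, because $w$ is matched and an unmatched man would have proposed to every woman. It is also stable for the true preferences. The reported map is acyclic and agrees with $f_\nu$ except at $w$. Since $\nu\ne\mu$, we have $\nu=\nu_j$ for some $j$.

If $w$ lists one of her suitors, the path from the partner of her reported runner-up avoids $w$, so that suitor is grounded in $\nu_j$. Otherwise $|S_{\nu_1}(w)|\le|S_{\nu_j}(w)|\le b$. The second case cannot occur for $b=0$, because $w$ lies on a cycle.

**(b)** By Proposition 1, we may assume that $c$ promotes one woman $u$ and that the outcome $\nu$ is stable for the true preferences. The promotion only adds $c$ to the suitors of $u$. The true map $f_\nu$ has a cycle and the reported map has none. So in the reported map $u$ points to $\nu(c)$, and the path from $\nu(c)$ avoids $u$. Hence $c$ is grounded in $\nu$, and by Lemmas 1(b) and 2 he is grounded in $\nu_1$.

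For the converse, let $u$ be the woman in the statement. Lemma 1(b) gives $\nu_j(c)=\mu(c)$. Let $c$ promote $u$ above this partner. Then $\nu_j$ remains stable and $c$ becomes the runner-up of $u$. Since $c$ is grounded, the new map is acyclic, and the outcome is $\nu_j$.

**(c)** The reported map of the outcome $\nu$ is acyclic, so it has a root. Being a root depends only on $\nu$ and the men's lists. By Lemmas 1(b) and 2, this woman is also a root of $\nu_1$. ∎

## B Omitted Material from Section 4.1

### B.1 Proof of Lemma 3

Regard each man as having proposed to every woman down to his partner in $\nu$. Let $w$ reject $\nu(w)$, and continue DA with $w$ accepting only men better than $\nu(w)$. Stop when she accepts or some man exhausts his list. This is the breakmarriage operation of McVitie and Wilson (1971). If she accepts, the resulting matching is stable, since every woman holds her best proposer.

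Suppose a stable $\nu'$ as in the statement exists. We claim that no man is rejected by his $\nu'$-partner. Consider the first such rejection, by a woman $u$. We have $u\ne w$, since $w$ would accept $\nu'(w)$. So $u$ holds a man she prefers to $\nu'(u)$. He has not passed his own $\nu'$-partner, so he and $u$ block $\nu'$, a contradiction.

The chain therefore ends with $w$ accepting, and every man weakly prefers each woman he has proposed to over his $\nu'$-partner. A root of $\nu'$ must then be a root of $\nu$, other than $w$, that receives no proposal during the chain. Call a woman in $R\setminus\{w\}$ *untouched* until she receives a proposal in the chain. It remains to bound the probability that $w$ accepts while some root is untouched.

An untouched root still holds the only man who ever proposed to her. So the free man has not yet proposed to her. While exactly $i\ge1$ roots are untouched, the conditional probability that the next proposal goes to $w$ is therefore at most $C/i$ times the probability that it goes to an untouched root. The latter event ends this phase. Hence $w$ receives at most $C/i$ proposals in expectation during the phase, and at most $CH_{|R|}$ over all phases.

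In a logit list, the event that a new man beats a given set of men is independent of the order within that set. Each new proposer is thus accepted with conditional probability at most $C/(|S_\nu(w)|+2)$. Multiplying the two bounds proves the lemma. ∎

### B.2 Proof of Lemma 4

Give a proposal *size* $1/\ell$ if its proposer had $\ell$ women left on his list just before making it. Sizes do not depend on the order of proposals. While $U$ women are unmatched, a proposal of size $1/\ell$ reaches one of them with conditional probability at least $U/(C\ell)$. So the expected total size of all proposals is at most $\sum_{U=1}^n C/U=CH_n$.

Fix a man $m$ and let him enter last. At that time exactly one woman $v$ has received no proposal. For $\mu(m)$ to be a root, $m$ must propose to $v$. Each of his proposals does so with conditional probability at most $C$ times its size. Summing over $m$ gives $\mathbb E|R|\le C^2H_n$.

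For the second claim, insert the men one at a time, completing each rejection chain. Consider a chain that starts with $U$ unmatched women, at a time when $w$ has had at most $\ln n$ proposers. Let $B$ consist of $w$, the unmatched women, and the current partners of her past proposers. Some proposal in the chain goes to $B$. Until the first one, no past proposer of $w$ is displaced, so every free man still has $w$ on his list. The first proposal to $B$ therefore goes to $w$ with conditional probability at least
$$\frac1{C(U+1+\ln n)}.$$
These bounds sum over $U$ to $(1-o(1))\ln n/C$. Until it exceeds $\ln n$, her number of proposers dominates a sum of independent indicators with these probabilities. A Chernoff bound completes the proof. ∎

## C Omitted Material from Section 4.2

We prove Lemma 5 in three steps. We compare the runner-up map with a random map whose values are independent, compute the relevant probabilities for that map, and integrate. The notation $\tilde O$ hides powers of $\ln n$, and all error terms are uniform.

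### C.1 Comparison with a Random Map

Generate the lists from independent uniform scores in $[0,1]$, with lower scores preferred. Fix a matching $\nu$ and index each man by his partner. Let $x_u$ be the score that man $\nu(u)$ gives to $u$, and put
$$s=\sum_u x_u,\qquad p_u=\frac{x_u}{s},\qquad \sigma^2=\sum_u p_u^2 .$$

Given $x$, the remaining scores that involve different women are independent. Let $q(u,i)$ be the conditional probability that $u$ is in no blocking pair and $f_\nu(u)=i$. Integrating over the score $y$ that she gives her runner-up, we get
$$q(u,0)=\prod_{j\ne u}(1-x_j),\qquad q(u,i)=x_i\int_0^1 y\prod_{j\ne u,i}(1-x_jy)\,dy\quad(i\in W\setminus\{u\}).$$
Similarly, the conditional probability that she is in no blocking pair is
$$Z_u=\int_0^1\prod_{j\neq u}(1-x_jy)\,dy.$$

Write $dp$ for the uniform probability measure on the simplex. Summing over the $n!$ matchings uses the change of variables
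$$n!\,dx=n\,s^{n-1}\,ds\,dp. \tag{1}$$

Call $x$ *regular* if
$$\ln n-2\ln\ln n\le s\le5\ln n,\qquad \max_u p_u\le\frac{\ln^2n}{n},\qquad |n\sigma^2-2|\le\frac1{\ln n}.$$
For regular $x$, set
$$\rho=se^{-s}\le \frac{5\ln^3n}{n},\qquad \tilde p_i=\frac{p_i(1+2p_i)}{1+2\sigma^2}.$$
Then $\tilde p$ is a probability vector. Let $\Pr^*$ be the law of a random map $f:W\to W\cup\{0\}$ with independent values, where $f(u)=0$ with probability $\rho$ and $f(u)=i$ with probability $(1-\rho)\tilde p_i$.

**Lemma 6.** *For regular $x$ and every map $f$ with no fixed point and at most $L$ roots,*
$$\prod_u q(u,f(u))=(1+o(1))\,s^{-n}e^{-ne^{-s}}\,{\Pr}^*(f).$$

*Proof.* Regularity gives $\max_j x_j=\tilde O(1/n)$ and $e^{-s}=\tilde O(1/n)$. Substituting $t=sy$ and expanding the logarithm of the product,
$$
\begin{aligned}
q(u,i)&=\frac{p_i}{s}\int_0^s te^{-t}\Big(1+t(p_u+p_i)-\tfrac12\sigma^2t^2+\tilde O(n^{-2})\Big)dt\\
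&=\frac{p_i}{s}\Big(1-(s+1)e^{-s}+2p_u+2p_i-3\sigma^2+\tilde O(n^{-2})\Big)\\
&=\frac{(1-\rho)\tilde p_i}{s}\exp\Big(-e^{-s}+2p_u-\sigma^2+\tilde O(n^{-2})\Big).
\end{aligned}\tag{2}
$$
Also,
$$q(u,0)=\frac{\rho}{s}\exp\Big(-e^{-s}+2p_u-\sigma^2+\tilde O(1/n)\Big).$$
Multiply over $u$. The errors total $\tilde O(1/n)$, and $\sum_u(2p_u-\sigma^2)=2-n\sigma^2=o(1)$. ∎

Combining Lemma 6 with (1), we obtain the following. For any family $\mathcal F$ of such maps, the expected number of stable matchings with regular $x$ and $f_\nu\in\mathcal F$ is
$$(1+o(1))\iint_{\text{regular}}\frac ns\,e^{-ne^{-s}}\,{\Pr}^*(\mathcal F)\,ds\,dp. \tag{3}$$

**Lemma 7.** *The expected number of stable matchings that have a root, and either have irregular $x$ or are not sparse, is $O(n^{-2})$.*

*Proof.* Let $g(t)=\int_0^1e^{-ty}\,dy=(1-e^{-t})/t$. Then $Z_u\le g(s-x_u)$. We have $|(\ln g)'(t)|\le\min\{1/2,1/t\}\le2/(t+1)$, and $x_u\le1$. Hence $Z_u\le g(s)e^{2p_u}$. By (1), the expected counting measure of all stable matchings is at most
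$$e^2\,\frac ns\,(1-e^{-s})^n\,ds\,dp,\qquad 0<s\le n. \tag{4}$$
Its total mass is $O(n^2)$. Its mass on $s<\ln n-2\ln\ln n$ is $n^{-\omega(1)}$.

Under $dp$, the vector $p$ consists of independent exponential variables divided by their sum. Truncate these at $\frac12\ln^2n$ and apply Hoeffding's inequality to their sum and their sum of squares. This shows that the two conditions on $p$ fail with probability $n^{-\omega(1)}$.

Requiring a given woman to be a root replaces her factor in (4) by $q(u,0)\le e^{1-s}$. For $s\ge1$, this multiplies the bound by $O(se^{-s})$. Matchings with a root and $s>5\ln n$ therefore contribute
$$O\Big(n^2\int_{5\ln n}^\infty e^{-s}\,ds\Big)=O(n^{-3}).$$

Finally, condition on a regular $x$ and on stability. By (2), the women are roots independently, each with probability $(1+o(1))\rho$. If we condition instead on $x$, stability, and each woman's score $y_u$ for her partner, the events "man $j$ is a suitor of $u$" are independent. Their probabilities are $x_j(1-y_u)/(1-x_jy_u)\le x_j$. Every count in the definition of sparsity thus has mean $O(\ln^3n)$. By Chernoff bounds, one of them exceeds $L$ with probability $n^{-\omega(1)}$. ∎

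### C.2 Cycles and Grounded Vertices in the Random Map

Fix a regular $x$. Then $\max_i\tilde p_i\le2\ln^2n/n$ and $n\sum_i\tilde p_i^2\to2$. Throughout, $1\le k\le n/\ln^{13}n$. To prove estimates uniformly in $k$, it suffices by passing to subsequences to treat constant $k$ and $k\to\infty$.

**Lemma 8.** *Draw independently from $\tilde p$, and let $B_k$ be the time of the $k$-th draw that equals an earlier draw. Then $\mathbb EB_k^2=O(nk)$. For constant $k$, the variable $B_k^2/n$ converges in law to $\mathrm{Gamma}(k,1)$. For $k\to\infty$, $B_k/\sqrt{nk}\to1$ in probability.*

*Proof.* Make the draws at the times of a rate-one Poisson process. The number of repeats by time $t$ is $Q(t)=\sum_i(N_i-1)_+$, where the $N_i$ are independent Poisson variables with means $t\tilde p_i$.

For fixed $\tau$ and $t=\tau\sqrt{nk}$, we have $t\max_i\tilde p_i\to0$. So $Q(t)$ has mean and variance $(1+o(1))\tau^2k$, and for constant $k$ it converges to a Poisson variable. This gives both limits, because the number of draws by time $t$ is concentrated around $t$.

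For $t\le n/(2\ln^2n)$, the independent indicators of $N_i\ge2$ have total mean at least $t^2/(2en)$. For a large constant $K$ and $K\sqrt{nk}\le t\le n/(2\ln^2n)$, Chernoff bounds give
$$\Pr(B_k>2t)\le e^{-\Omega(t^2/n)}+e^{-\Omega(t)}.$$
Together with $B_k\le n+k$, this bounds the second moment. ∎

Let $G$ be the event that $f$ has exactly one cycle and that this cycle contains $w$. For $A\subseteq W\setminus\{w\}$, let $G_A$ be the event that $G$ holds and some element of $A$ is grounded. Let $R$ be the set of roots.

**Lemma 9.** *For $|A|=k$,*
$${\Pr}^*(G_A)=(1+o(1))\,p_w\,\rho\,\sqrt n\,\gamma_k, \tag{5}$$
$${\Pr}^*(G,\ R\ne\emptyset)=(1+o(1))\,p_w\big(1-(1-\rho)^{n-1}\big). \tag{6}$$
*Both estimates remain true if we also require $|R|\le L$ and a cycle longer than $n^{1/4}$. In (5) we may further require $f(w)\notin A$.*

*Proof.* Given $R$, the other values of $f$ are independent draws from $\tilde p$. We use the weighted Cayley formula:

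> If the vertices outside a nonempty set $V$ choose targets independently from $\tilde p$, then no cycle forms outside $V$ with probability $\tilde p(V)$.

To verify it, follow a path from a vertex outside $V$ until it hits $V$ or itself. Let $V'$ be the union of $V$ and the path. Given the path's vertices, it ends in $V$ with probability $\tilde p(V)/\tilde p(V')$. By induction, the remaining vertices form no cycle with probability $\tilde p(V')$.

**Exploration.** Condition on a set $R$ not containing $w$, and put $r=\tilde p(R)$. Start with $V=R\cup\{w\}$ and current vertex $w$. Repeatedly draw the value of $f$ at the current vertex.

- If the value is outside $V$, add it to $V$ and make it current.
- Otherwise the current *segment* ends. Add the first element of $A\setminus V$ to $V$ and start a new segment there. If there is no such element, stop.

Number the segments from $0$. Let $V_\ell$ be the set $V$ at the end of segment $\ell$, before a new start is added, and let $M_\ell=\tilde p(V_\ell)$. The *skeleton* records the vertices added in each segment. Given the skeleton, the final draws of the segments are independent, and that of segment $\ell$ has law $\tilde p$ conditioned on $V_\ell$.

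The event $G$ requires segment $0$ to end at $w$, and no cycle to form outside $V_0$. Hence
$${\Pr}^*(G\mid R)=\mathbb E\Big[\frac{\tilde p_w}{M_0}\,M_0\Big]=\tilde p_w. \tag{7}$$
This gives (6). If $|R|\le L$, segment $0$ has at most $n^{1/4}$ draws with probability at most $n^{1/4}(L+n^{1/4}+1)\max_i\tilde p_i=o(1)$. Moreover, $|R|\le L$ holds with probability $1-o(1)$ given that $R$ is nonempty and avoids $w$. This gives the restricted form of (6).

**An exact identity.** Suppose now that $R$ also avoids $A$. On $G_A$, let $j\ge1$ be the first segment that ends in $R$. For a given $j$, the event requires exactly the following:

- segment $0$ ends at $w$;
- each segment $\ell$ with $1\le\ell<j$ ends in $V_{\ell-1}\setminus R$;
- segment $j$ ends in $R$;
- no cycle forms outside $V_j$.

Given the skeleton through segment $j$, these conditions have probability
$$\frac{\tilde p_w}{M_0}\left(\prod_{\ell=1}^{j-1}\frac{M_{\ell-1}-r}{M_\ell}\right)\frac r{M_j}\,M_j=\frac{\tilde p_w\,r}{M_{j-1}}\prod_{\ell=0}^{j-2}\Big(1-\frac r{M_\ell}\Big). \tag{8}$$
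The last product is the conditional probability that segments $0,\dots,j-2$ do not end in $R$. Segment $j$ exists exactly when $A\not\subseteq V_{j-1}$.

Call a draw *active* if, just before it, no root has been drawn and $A\not\subseteq V$. Let $T$ be the number of active draws. By (8), ${\Pr}^*(G_A\mid R)$ equals $\tilde p_wr$ times the expected sum of $1/\tilde p(V)$ over the active draws that end a segment. Each draw ends its segment with conditional probability exactly $\tilde p(V)$. Therefore
$${\Pr}^*(G_A\mid R)=\tilde p_w\,r\,\mathbb E[T\mid R]. \tag{9}$$

**Estimating $T$.** Extend the draws to an infinite independent sequence. Every repeated draw ends a segment and, while $A\not\subseteq V$, adds an element of $A$ to $V$. So $T\le B_k$.

In the other direction, each draw adds at most one element of $A$ to $V$. It can do so only if it is a repeat or lies in $A\cup R\cup\{w\}$. Suppose $|R|\le L$. Among the first $O(\sqrt{nk})$ draws, the expected number in $R$ is
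$$O\big(\sqrt{k/n}\,\ln^6n\big)=o(1),$$
and the expected number in $A\cup\{w\}$ is
$$O\big(k\sqrt{k/n}\,\ln^2n\big)=o(k).$$
So for constant $k$, we have $T=B_k$ with probability $1-o(1)$. For $k\to\infty$ and any fixed $\varepsilon>0$, we have $T\ge B_{\lfloor(1-\varepsilon)k\rfloor}$ with probability $1-o(1)$.

Lemma 8 supplies the limit laws and uniform integrability. The square root of a $\mathrm{Gamma}(k,1)$ variable has mean $\gamma_k$. Consequently
$$\mathbb E[T\mid R]=(1+o(1))\sqrt n\,\gamma_k\qquad\text{if }|R|\le L.$$
The corresponding upper bound holds for every $R$, since $T\le B_k$.

**Short cycles.** Let $D$ be the event that segment $0$ has at most $n^{1/4}$ draws or that the first draw lies in $A$. It is determined by the skeleton of segment $0$, and it has probability $o(1)$ when $|R|\le L$. Insert its indicator in the derivation of (9). The terms from segment $0$ contribute at most $n^{1/4}$, plus the expected number of its active draws on the event that the first draw lies in $A$. Later terms contribute the expected number of later active draws on $D$. Thus
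$${\Pr}^*(G_A\cap D\mid R)\le\tilde p_wr\big(n^{1/4}+\mathbb E[T\mathbf 1_D\mid R]\big)=o\big(\tilde p_wr\sqrt{nk}\big),$$
by Cauchy–Schwarz and Lemma 8.

**Averaging over $R$.** We have $\mathbb Er=\rho$. Restricting to sets $R$ that avoid $A\cup\{w\}$ and have size at most $L$ changes this by a factor $1-o(1)$. To see this, write $r=\sum_v\tilde p_v\mathbf 1\{v\in R\}$, and use $k\rho=o(1)$ and $\tilde p(A\cup\{w\})=o(1)$. By (7), sets $R$ that meet $A$ contribute at most $k\rho\,\tilde p_w=o(\tilde p_w\rho\sqrt{nk})$. This proves (5) and its restricted form. ∎

### C.3 Proof of Lemma 5

**The suitors of $w$.** Fix a regular $x$, and keep indexing men by their partners. Let $\pi$ be the law of a random subset of $W\setminus\{w\}$ that contains each $j$ independently with probability $x_j$.

For $i\notin A$, consider the event that $w$ is in no blocking pair, her runner-up is $i$, and her other suitors form the set $A$. By (2), its probability is
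$$\frac{x_i}{1-x_i}\cdot\frac{\pi(A)}{(|A|+1)(|A|+2)}=(1+o(1))\,q(w,i)\,\eta(A), \tag{10}$$
where
$$\eta(A)=\frac{s^2\,\pi(A)}{(|A|+1)(|A|+2)}.$$

Under $\pi$, the size $|A|$ has mean $s-o(1)$. It differs from $s$ by more than $s^{2/3}$ with probability $e^{-\Omega(s^{1/3})}$. It follows that
$$\sum_A\eta(A)=1+o(1),\qquad \sum_{A\neq\emptyset}\eta(A)\,\gamma_{|A|}=(1+o(1))\sqrt s, \tag{11}$$
and that sets with $\big||A|-s\big|>s^{2/3}$ contribute $o(1)$ to each sum. Also $\pi(i\in A)=x_i=o(1)$. So, given a regular $x$, stability, and any map $f_\nu$ in which $w$ is not a root, she has $(1+o(1))s$ suitors with probability $1-o(1)$.

**Reduction to the integral.** Each of the three properties implies that there is a root. By Lemma 7, we may impose or drop regularity and sparsity at an additive cost of $O(n^{-2})$.

For upper bounds, we apply (3) with the unrestricted estimates of Lemma 9. For lower bounds on typical matchings, we use the restricted estimates, which exclude fixed points, together with the concentration of the number of suitors just proved. The two calculations have the same leading term.

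By symmetry, the integral of $p_w$ over the regular part of the simplex is $(1+o(1))/n$. The remaining integrals below run over $\ln n-2\ln\ln n\le s\le5\ln n$. The function
$$\varphi(s)=ne^{-s}e^{-ne^{-s}}$$
is the Gumbel density shifted by $\ln n$, and it has mass $1-o(1)$ on this interval.

**Property (i).** In a principal matching, the partner of the runner-up of $w$ is on the cycle. So the property says that $G_A$ holds for the set $A$ of her other suitors. By (10), we replace ${\Pr}^*(\mathcal F)$ in (3) by
$$\sum_{1\le|A|\le L}\eta(A)\,{\Pr}^*\big(G_A,\ f(w)\notin A\big).$$
By (5) and (11), this equals $(1+o(1))\,p_w\rho\sqrt{ns}$. The expected number is therefore
$$\frac{1+o(1)}{\sqrt n}\int\sqrt s\,\varphi(s)\,ds=(1+o(1))\sqrt{\frac{\ln n}{n}}.$$

**Property (ii).** For each matching $\nu$, take $A=\nu(P)\setminus\{w\}$. This set has size $k$, except for a fraction $k/n=o(1)$ of the matchings, where it has size $k-1$. Estimate (5) is uniform in $A$, so the exceptions are negligible and (3) gives
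$$(1+o(1))\frac{\gamma_k}{\sqrt n}\int\varphi(s)\,ds=(1+o(1))\frac{\gamma_k}{\sqrt n}.$$

**Property (iii).** By (3) and (6), the expected number is asymptotic to
$$\int\frac1s\,e^{-ne^{-s}}\Big(1-(1-se^{-s})^{n-1}\Big)\,ds.$$
Write $s=\ln n+t$, and fix a large constant $K$. The range $t<K$ contributes $O_K(1/\ln n)$. On $t>\ln\ln n-K$, the integrand is at most $e^{-t}$, so this range also contributes $O_K(1/\ln n)$. In between, $s=(1+o(1))\ln n$, and the other two factors are within $\varepsilon_K+o(1)$ of $1$, where $\varepsilon_K\to0$ as $K\to\infty$. The integral is thus $(1+o(1))\ln\ln n/\ln n$.

**The truthful outcome.** By the weighted Cayley formula, $f$ is acyclic under $\Pr^*$ with probability $\mathbb E\,\tilde p(R)=\rho$. Restricting to $|R|\le L$ changes this by a factor $1-o(1)$. By Lemma 1(a), Lemma 7 and (3), the value of $s$ for $\mu$ has asymptotic density $\varphi$. Hence $s/\ln n\to1$ in probability.

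By Lemma 4 and symmetry, $w$ is a root of $\mu$ with probability at most $H_n/n$. The concentration statement after (11) now gives $|S_\mu(w)|/\ln n\to1$ in probability. ∎
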